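\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\kk{\Bbbk}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\M{\mathbf M}
\def\bM{\overline{\mathbf M}}
\def\iM{\overline{\mathbf M}{}^{\circ}}
\def\bL{\mathbf L}
\def\MM{\mathcal M}
\def\sM{|\mathcal M|}
\def\cell{\mathcal X}
\def\oR{\widetilde R}
\def\upl{{}^+\!}
\def\cpx#1{#1^{\bullet}}
\def\an#1{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
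\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\rint}{int}

\title[Dualizing complexes of arbitrary toric face rings]
{Dualizing complexes of arbitrary affine semigroup rings and toric face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent the dualizing complex of an {\it arbitrary} toric face ring by an explicit complex of finitely generated Cohen-Macaulay modules, each filtered by normalizations of the semigroup rings of the cells. For a seminormal ring, this is the complex found by Yanagawa. We also construct a toric face ring of dimension four which is Cohen-Macaulay at its monomial maximal ideal but is not Cohen-Macaulay. Thus the graded Matlis dual of the \v Cech complex is not a dualizing complex in general. The dimension four is the smallest possible.
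\end{abstract}

\section{Introduction}
Let $\kk$ be a field and $\M$ a positive affine semigroup. The dualizing complex of $\kk[\M]$ has two classical combinatorial models. One is the graded Matlis dual of the \v Cech complex (Ishida \cite{I}, Sch\"afer and Schenzel \cite{SS}). It exists for every $\M$, but its terms are not finitely generated. The other has the semigroup rings of the faces as its terms, and it requires $\M$ to be normal.

A {\it toric face ring} $R=\kk[\MM]$ is obtained by gluing semigroup rings $\kk[\M_\sigma]$ along a cell complex $\cell$. Such a ring need not have a useful grading. Let $\kk[\bM_\sigma]$ be the normalization of $\kk[\M_\sigma]$, and $c(\sigma)$ its dimension. Extending his work with Okazaki \cite{OY}, Yanagawa \cite[Theorem~5.2]{Y13} proved that, if $R$ is seminormal, its dualizing complex $\cpx D_R$ is quasi-isomorphic to a complex $\upl\cpx I_R$ with
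$$\upl I_R^{-i}=\bigoplus_{c(\sigma)=i}\kk[\bM_\sigma].$$
He also showed that this particular complex is never dualizing for the other toric face rings. The aim of this paper is to construct a complex of the same kind with no hypothesis on $R$.

Let $\sM$ be the set of exponents of the monomials of $R$, and $\iM_\sigma$ the set of interior points of $\bM_\sigma$. Seminormality means that $\sM$ is the disjoint union of the sets $\iM_\sigma$. We allow translates. A {\it block} of type $\sigma$ is a subset of $\sM$ of the form $P=s+\iM_\sigma$. A {\it block decomposition} is a partition into finitely many blocks, in which the type can only increase when we pass from an exponent to a multiple of it (Definition~\ref{block}).

\medskip

\noindent{\bf Theorem~\ref{main}.}
{\it For every toric face ring $R=\kk[\MM]$, the set $\sM$ has a block decomposition. Each block decomposition gives a complex $\cpx I$ which is quasi-isomorphic to $\cpx D_R$. The module $I^{-i}$ has the $\kk$-basis
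$$\{\,e_\sigma^{u-s}\mid \text{$s+\iM_\sigma$ is a block of the decomposition},\ c(\sigma)=i,\ u\in\bM_\sigma\,\},$$
and the structure is given by $x^ae_\sigma^b=e_\sigma^{a+b}$ and $\partial e_\sigma^b=\sum_\rho\pm e_\rho^b$. Moreover, $I^{-i}$ has a finite filtration with one factor $\kk[\bM_\sigma]$ for each of these blocks. In particular, it is either zero or a finitely generated Cohen-Macaulay module of dimension $i$.}

\medskip

For a seminormal ring we can take all $s=0$, and we get $\upl\cpx I_R$. To our knowledge, the theorem is new even for affine semigroup rings. We prove it for all quotients of $R$ by monomial ideals, and without the usual intersection property of $\cell$. Hence it also contains the result of \cite{Y11} on simplicial posets. It extends to any base ring which has a dualizing complex (Corollary~\ref{base}).

The closest earlier results without seminormality concern the first model. Ichim and R\"omer \cite[Theorem~5.1]{IR} proved that the graded Matlis dual of the \v Cech complex is dualizing when $\MM$ comes from a fan. The preprint \cite[Theorem~3.1]{Y09} states this for all toric face rings, and deduces that $R$ is Cohen-Macaulay if and only if so is its localization at the monomial maximal ideal $\m$ (\cite[Corollary~3.12]{Y09}). In this generality both statements fail.

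\medskip

\noindent{\bf Theorem~\ref{counter}.}
{\it Over any field, there is a toric face ring $R$ of dimension $4$ whose non-Cohen-Macaulay locus is a single closed point different from $\m$.}

\medskip

No such ring exists in dimension at most $3$, or when all cells are simple polytopes (Proposition~\ref{simple}). The complex proposed in \cite{Y09} does become correct if its basis is indexed cell by cell. We prove this in \S4, and then find $\cpx I$ as a subcomplex.

Some of our tools come from earlier work. The rigidity argument in \S4 is adapted from \cite{Y09,Y13}. The way we cut $\cpx I$ out of a larger complex is the usual construction of cellular chains from a filtration, and a special case appears in \cite[\S5]{OY}. Finitely generated truncations of graded injective resolutions were used by Miller \cite{Mi}. Katth\"an \cite{K} decomposed the set of holes $\bM\setminus\M$ by translates of the lattices of faces, which is close in spirit to a block decomposition.

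\medskip

\noindent{\bf Convention.}
For an ideal $\fa$ and a complex $\cpx X$, we write $\cpx X\an\fa$ for the subcomplex of elements killed by $\fa$. Let $A=S/\fb$, where $S$ is a polynomial ring in $n$ variables over $\kk$, and let $\cpx D_S$ be the minimal injective resolution of $S[n]$. The {\it dualizing complex} of $A$ is $\cpx D_A:=\cpx D_S\an\fb$. Up to isomorphism it does not depend on the presentation (see \cite{Ha}), and
$$D_A^{-i}=\bigoplus_{\dim A/\p=i}E(A/\p),\qquad \cpx D_{A/\fa}=\cpx D_A\an\fa .$$

\section{Dualizing complexes of affine semigroup rings}
Let $\M$ be a positive affine semigroup of rank $d$. Set $\bL:=\ZZ\M$, $C:=\RR_{\ge0}\M$, $\bM:=\bL\cap C$ and $\iM:=\bL\cap\rint(C)$, where $\rint$ denotes the relative interior. For a face $F$ of $C$, set $\M_F:=\M\cap F$ and $\bL_F:=\ZZ\M_F$. The $\M_F$ are the {\it faces} of $\M$. They are exactly the submonoids whose complements are ideals of $\M$ (see \cite[\S7.2]{MS}). We fix a linear form $\ell_F$ which is non-negative on $C$ and whose zero set in $C$ is $F$.

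We call $g\in\M$ {\it interior} if $g\in\rint(C)$. For such $g$,
\begin{equation}\label{conductor}
ng+\bM\subset\M\qquad\text{for } n\gg0 .
\end{equation}
Indeed, $h+\bM\subset\M$ for some $h\in\M$, and $ng-h\in\bM$ for $n\gg0$.

Let $\varepsilon$ be an incidence function on the faces of $C$. Define a complex $\cpx J_\M$ of $\bL$-graded $\kk[\M]$-modules by
$$J_\M^{-i}:=\bigoplus_{\dim F=i}\ \bigoplus_{b\in\bL_F-\M}\kk\,e_F^b,$$
\begin{equation}\label{rules}
x^ae_F^b:=e_F^{a+b},\qquad
\partial e_F^b:=\sum_{G:\text{ a facet of }F}\varepsilon(F,G)\,e_G^b .
\end{equation}
Here a symbol $e_G^b$ with $b\notin\bL_G-\M$ stands for $0$.

\begin{thm}[\cite{I,SS}; see also {\cite[\S2]{Y13}}]\label{ishida}
The complex $\cpx J_\M$ is the graded Matlis dual of the \v Cech complex $\cpx{\check C}$ of $\kk[\M]$. Its terms are injective in the category of $\bL$-graded modules, and it is isomorphic to $\cpx D_{\kk[\M]}$ in the derived category.
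\end{thm}

No twist by an invertible module occurs here. In fact, the presentation in our Convention can be chosen graded, and graded dualizing complexes are unique up to shifts (see \cite{GW}).

\begin{lem}\label{rigid}
Set $\cpx D:=\cpx D_{\kk[\M]}$.
\begin{itemize}
\item[(1)] There is a chain map $\phi:\cpx J_\M\to\cpx D$ which is a quasi-isomorphism, and it is unique up to a factor in $\kk^\times$.
\item[(2)] For any monomial ideal $\fb$, the restriction $\cpx J_\M\an\fb\to\cpx D\an\fb$ of $\phi$ is a quasi-isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
(1) The support of $J_\M^{-i}$ has dimension at most $i$, while every associated prime of $D^{-i-1}$ has dimension $i+1$. So there is no non-zero homotopy from $\cpx J_\M$ to $\cpx D$. Since $\cpx D$ is a bounded complex of injectives, chain maps $\cpx J_\M\to\cpx D$ are the same as morphisms in the derived category. Now use Theorem~\ref{ishida}, and the fact that the endomorphism ring of $\cpx D$ in the derived category is $\kk[\M]$, whose unit group is $\kk^\times$.

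(2) Using a graded resolution of $\kk[\M]/\fb$ by finitely generated free modules, we see that $\Ext^j(\kk[\M]/\fb,J_\M^{-i})=0$ for $j>0$. Hence both complexes compute $\RHom(\kk[\M]/\fb,-)$.
\end{proof}

Let $\cpx K_\M$ be the complex of vector spaces defined in the same way as $\cpx J_\M$, with $\bL_F-\iM$ in place of $\bL_F-\M$.

\begin{lem}\label{interior}
We have $H^{-i}(\cpx K_\M)=0$ for $i\ne d$. The cocycles in $K_\M^{-d}$ have the basis $\{\,e_C^u\mid u\in\bM\,\}$.
\end{lem}

\begin{proof}
The span $W$ of the $x^a$ with $a\in\iM$ is the canonical module of the Cohen-Macaulay ring $\kk[\bM]$ (\cite[Theorem~6.3.5]{BH}). Hence it is a maximal Cohen-Macaulay $\kk[\M]$-module. The complex $\cpx K_\M$ is the graded dual of $\cpx{\check C}\otimes W$, which computes the local cohomology of $W$ (\cite[Theorem~6.2.5]{BH}). This proves the first assertion.

Let $F$ be a facet of $C$ and $u\in\bL$. Then $u\in\bL_F-\iM$ if and only if $\ell_F(u)<0$. For the ``if'' part, add a large multiple of an interior element of $\M_F$ to $-u$. Therefore $\partial e_C^u=0$ if and only if $u\in C$.
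\end{proof}

\section{Preliminaries on toric face rings}
Let $\cell$ be a finite poset with a least element $\emptyset$. Its elements are called {\it cells}.

\begin{dfn}
A {\it monoidal complex} $\MM$ on $\cell$ consists of positive affine semigroups $\M_\sigma$ for $\sigma\in\cell$, and embeddings $\M_\sigma\hookrightarrow\M_\tau$ for $\sigma\le\tau$ which are compatible with composition. We require that, for each $\tau$, the map $\sigma\mapsto\M_\sigma$ is an isomorphism from the interval $[\emptyset,\tau]$ to the poset of faces of $\M_\tau$.
\end{dfn}

We write $\bL_\sigma$, $C_\sigma$, $\bM_\sigma$, $\iM_\sigma$ for the objects attached to $\M_\sigma$ in \S2, and $c(\sigma)$ for the rank of $\bL_\sigma$. For $\sigma\le\tau$, we regard $\bL_\sigma$ as a subgroup of $\bL_\tau$, and $\ell_{\sigma,\tau}$ denotes the linear form on $\bL_\tau$ chosen for the face $C_\sigma$. The cross sections of the cones form a regular CW complex with face poset $\cell$. We fix an incidence function $\varepsilon$ on it.

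The set $\sM:=\varinjlim\M_\sigma$ is the disjoint union of the sets $\M_\sigma\cap\rint(C_\sigma)$. If $a$ lies in $\M_\sigma\cap\rint(C_\sigma)$, we set $\supp(a):=\sigma$. Sums and differences are always taken inside a single lattice $\bL_\tau$, and we never use the direct limit of the lattices. We say that $a$ {\it divides} $b$, or $b$ is a {\it multiple} of $a$, if $a\in\M_\tau$ and $b\in a+\M_\tau$ for some $\tau$. An {\it ideal} of $\sM$ is a subset which is closed under taking multiples.

\begin{dfn}
The {\it toric face ring} of $\MM$ is $R=\kk[\MM]:=\varprojlim\kk[\M_\sigma]$, where the limit is taken over the face projections $\kk[\M_\tau]\to\kk[\M_\sigma]$.
\end{dfn}

For $a\in\sM$, let $x^a\in R$ be the element whose $\tau$-component is $x^a$ if $\tau\ge\supp(a)$, and $0$ otherwise. These elements form a $\kk$-basis of $R$. Suppose that $\cell$ has the {\it intersection property}, that is, any two cells have a greatest lower bound. Then $x^ax^b=x^{a+b}$ if $a,b$ lie in a common $\M_\tau$, and $x^ax^b=0$ otherwise. So we recover the toric face rings of \cite{BKR,OY,Y13}. We do not assume this property. For instance, if all $\M_\sigma$ are free, $R$ is the face ring of a simplicial poset (see \cite{Y11}).

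Take a finitely generated subalgebra $R'\subset R$ which surjects onto every $\kk[\M_\sigma]$. Then $\prod_\sigma\kk[\M_\sigma]$, and hence $R$, is a finite $R'$-module. So $R$ is a finitely generated $\kk$-algebra, of dimension $d:=\max c(\sigma)$.

For an ideal $U$ of $\sM$, the span $\fa_U$ of the $x^a$ with $a\in U$ is an ideal of $R$. We call it a {\it monomial ideal}. The kernel $\p_\sigma$ of $R\to\kk[\M_\sigma]$ is the monomial ideal given by $\sM\setminus\M_\sigma$. We set $\m:=\p_\emptyset$.

\section{Gluing the graded dualizing complexes}
Set $\cpx J_\tau:=\cpx J_{\M_\tau}$, and regard it as a complex of $R$-modules. We call its basis vectors $e_\sigma^b$ ($\sigma\le\tau$, $b\in\bL_\sigma-\M_\tau$) {\it monomials}. If $\sigma\le\rho\le\tau$, the form $\ell_{\rho,\tau}$ is non-positive on $\bL_\sigma-\M_\tau$, and its zero set there is $\bL_\sigma-\M_\rho$. It follows that $\cpx J_\rho$ is a subcomplex of $\cpx J_\tau$, by identifying equal symbols.

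\begin{dfn}
We set $\cpx J_R:=\varinjlim_{\tau\in\cell}\cpx J_\tau$.
\end{dfn}

To describe a basis of $\cpx J_R$, we attach to a monomial $e=e_\sigma^b$ of $\cpx J_\tau$ the non-empty set
$$T(e):=\M_\tau\cap(\bL_\sigma-b)\subset\sM .$$
It satisfies $T(e)+\M_\sigma\subset T(e)$, and
\begin{equation}\label{directed}
\text{for $m,m'\in T(e)$, there are $h,h'\in\M_\sigma$ with $m+h=m'+h'$.}
\end{equation}
Hence the smallest face of $\M_\tau$ containing $\M_\sigma$ and $m$ is the same for all $m\in T(e)$. We call the corresponding cell the {\it carrier} $\car(e)$. It equals $\supp(m+g)$ for any interior element $g$ of $\M_\sigma$. For $\rho\le\tau$, we have $e\in\cpx J_\rho$ if and only if $\car(e)\le\rho$. Neither $T(e)$ nor $\car(e)$ changes if we enlarge $\tau$.

Consequently, a basis of $\cpx J_R$ is the disjoint union, over $\tau\in\cell$, of the monomials of $\cpx J_\tau$ with carrier $\tau$. Each $\cpx J_\tau$ is a subcomplex of $\cpx J_R$. We have $J_R^{-i}=\bigoplus_{c(\sigma)=i}E_\sigma$, where $E_\sigma$ is the submodule spanned by the monomials with subscript $\sigma$. To compute $x^ae$ or $\partial e$, apply \eqref{rules} in any $\cpx J_\tau$ containing $e$, where $x^a$ acts as zero if $a\notin\M_\tau$.

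\begin{lem}\label{ann}
For an ideal $U$ of $\sM$, the complex $\cpx J_R\an{\fa_U}$ is spanned by the monomials $e$ with $T(e)\cap U=\emptyset$. In particular, $\cpx J_R\an{\p_\tau}=\cpx J_\tau$, and $\cpx J_R\an{\fb\cap\fc}=\cpx J_R\an\fb+\cpx J_R\an\fc$ for monomial ideals $\fb,\fc$.
\end{lem}

\begin{proof}
Let $e=e_\sigma^b$ have carrier $\tau$. If $x^ae\ne0$ for some $a\in U$, then $a\in\M_\tau$, and $a+b+m\in\bL_\sigma$ for some $m\in\M_\tau$. So $a+m\in T(e)\cap U$.

Conversely, assume that $T(e)$ meets $U$ and that $e$ appears in an element $y$. Take $a\in T(e)\cap U$. Adding an interior element of $\M_\sigma$, we may assume that $\supp(a)=\tau$. Then $x^ae=e_\sigma^{a+b}\ne0$. If a monomial $e'$ satisfies $x^ae'=x^ae$, then $\tau':=\car(e')\ge\tau$ and $e'=e_\sigma^{b'}$ with $a+b'=a+b$ in $\bL_{\tau'}$. Thus $e'=e$, and so $x^ay\ne0$. This proves the first assertion.

Finally, $T(e)\subset\M_\rho$ if and only if $\car(e)\le\rho$. By \eqref{directed}, if $T(e)$ meets two ideals, then it meets their intersection.
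\end{proof}

The next result is the corrected form of \cite[Theorem~3.1]{Y09}, extended to monomial quotients.

\begin{thm}\label{glue}
There is a chain map $\phi:\cpx J_R\to\cpx D_R$ which restricts to a quasi-isomorphism $\cpx J_R\an\fa\to\cpx D_{R/\fa}$ for every monomial ideal $\fa$.
\end{thm}

\begin{proof}
Both $\cpx J_\emptyset$ and $\cpx D_R\an\m$ are $\kk$ placed in degree $0$. Fix an isomorphism $\phi_\emptyset$ between them. By Lemma~\ref{rigid}, for each $\tau$ there is exactly one quasi-isomorphism $\phi_\tau:\cpx J_\tau\to\cpx D_R\an{\p_\tau}$ which extends $\phi_\emptyset$. For $\rho\le\tau$, its restriction to $\cpx J_\rho=\cpx J_\tau\an{\p_\rho}$ is a quasi-isomorphism to $\cpx D_R\an{\p_\rho}$ by Lemma~\ref{rigid}~(2). So this restriction is $\phi_\rho$. Therefore the $\phi_\tau$ define a chain map $\phi:\cpx J_R\to\cpx D_R$.

We prove the assertion on $\fa$ by noetherian induction. If $\fa$ contains some $\p_\tau$, it follows from Lemma~\ref{rigid}~(2). Otherwise, $\fa=\bigcap_\tau(\fa+\p_\tau)$ shows that $\fa=\fb\cap\fc$ for two strictly larger monomial ideals. The sequence
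$$0\to\cpx X\an{\fb+\fc}\to\cpx X\an\fb\oplus\cpx X\an\fc\to\cpx X\an\fa\to0$$
is exact for $X=J_R$ by Lemma~\ref{ann}, and for $X=D_R$ by injectivity. The five lemma completes the proof.
\end{proof}

\section{Dualizing complexes of arbitrary toric face rings}
In this section, we fix an ideal $U\subsetneq\sM$ and set $\fa:=\fa_U$. The case $U=\emptyset$ is that of $R$ itself.

\begin{dfn}\label{block}
A {\it block} is a subset of $\sM$ of the form
$$P=s+\iM_\sigma\subset\M_\tau\cap\rint(C_\tau),$$
where $\sigma\le\tau$ and $s\in\bL_\tau$. We write $\sigma(P)$, $\tau(P)$, $s(P)$ for these data, and call $\sigma(P)$ the {\it type} of $P$. A {\it block decomposition} of $\sM\setminus U$ is a partition of this set into finitely many blocks with the following property.
\begin{itemize}
\item[$(*)$] If an element of $P$ divides an element of $P'$, then $\sigma(P)\le\sigma(P')$.
\end{itemize}
\end{dfn}

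Note that $P+\M_{\sigma(P)}\subset P$. For a block $P=s+\iM_\sigma$, set
$$I_P:=\bigoplus_{u\in\bM_\sigma}\kk\,e_\sigma^{u-s}\subset\cpx J_{\tau(P)}.$$
These symbols are non-zero, since $u-s\in\bL_\sigma-P$. Given a block decomposition, we define subspaces of $\cpx J_R$ by
$$I_\sigma:=\sum_{\sigma(P)=\sigma}I_P,\qquad I^{-i}:=\bigoplus_{c(\sigma)=i}I_\sigma .$$

\begin{thm}\label{main}
The set $\sM\setminus U$ has a block decomposition. For any block decomposition, the following hold.
\begin{itemize}
\item[(1)] The $I^{-i}$ form a subcomplex
$$\cpx I:0\longrightarrow I^{-d}\longrightarrow I^{-d+1}\longrightarrow\cdots\longrightarrow I^0\longrightarrow0$$
of the complex $\cpx J_R\an\fa$ of $R/\fa$-modules, and $\cpx I$ is quasi-isomorphic to $\cpx D_{R/\fa}$.
\item[(2)] Each $I_\sigma$ is an $R/\fa$-module. It has a finite filtration with one factor $\kk[\bM_\sigma]$ for each block of type $\sigma$. In particular, $I^{-i}$ is either zero or a finitely generated Cohen-Macaulay module of dimension $i$.
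\end{itemize}
\end{thm}

We first show the existence.

\begin{lem}\label{exist}
The set $\sM\setminus U$ has a block decomposition.
\end{lem}

\begin{proof}
Suppose that we have disjoint blocks $P_1,\dots,P_j$ in $\sM\setminus U$ which satisfy $(*)$, and that $V:=U\cup P_1\cup\dots\cup P_j$ is an ideal. We show that one more block can be added if $V\ne\sM$. Since $R$ is noetherian, this process stops, and the lemma follows.

Let $\tau$ be maximal among the supports of the elements outside $V$. Among the $m\notin V$ with $\supp(m)=\tau$, choose one for which the ideal
$$Q(m):=\{\,a\in\M_\tau\mid m+a\in V\,\}$$
of $\M_\tau$ is maximal. If $a\in\M_\tau\setminus Q(m)$, then $m+a$ is another candidate, and so $Q(m+a)=Q(m)$. Hence $\M_\tau\setminus Q(m)$ is a submonoid. It is therefore a face $\M_\sigma$. The multiples of $m$ outside $\M_\tau$ have larger support, so they lie in $V$. Thus the multiples of $m$ outside $V$ are exactly the elements of $m+\M_\sigma$.

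Take an interior element $g$ of $\M_\sigma$, and set $P:=m+ng+\iM_\sigma$ for $n\gg0$. By \eqref{conductor}, $P\subset m+\M_\sigma$. So $P$ is a block disjoint from $V$. If a multiple $p+a$ of $p\in P$ is not in $V$, then it is in $m+\M_\sigma$. This forces $a\in\M_\sigma$ and $p+a\in P$. Hence $V\cup P$ is an ideal.

It remains to check $(*)$. No element of an earlier block divides an element of $P$, because $V$ is an ideal. Let $P'$ be an earlier block with $\sigma\not\le\sigma(P')$, and suppose that an element of $P$ divides $p'\in P'$. Then $\tau\le\tau(P')$. The form $\ell:=\ell_{\sigma(P'),\tau(P')}$ is positive at $g$ and constant on $P'$, and
$$\ell(s(P'))=\ell(p')\ge n\,\ell(g).$$
There are finitely many $P'$, so this is impossible for $n\gg0$.
\end{proof}

Now fix a block decomposition. We say that a monomial $e=e_\rho^b$ of $\cpx J_R$ {\it belongs to} a block $P$ of the decomposition if $\rho\le\sigma(P)$ and $T(e)\cap P\ne\emptyset$.

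\begin{lem}\label{belong}
\begin{itemize}
\item[(1)] A monomial lies in $\cpx J_R\an\fa$ if and only if it belongs to some block. This block is unique.
\item[(2)] The monomials which belong to $P=s+\iM_\sigma$ have carrier $\tau(P)$. They are the $e_\rho^{u-s}$ with $\rho\le\sigma$ and $u\in\bL_\rho-\iM_\sigma$.
\item[(3)] Let $e$ belong to $P$. Let $e'$ be a monomial which equals $x^ae$ for some $a$ or appears in $\partial e$, and let $e'$ belong to $P'$. Then $\sigma(P')\le\sigma(P)$. If $e'$ appears in $\partial e$ and $\sigma(P')=\sigma(P)$, then $P'=P$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $e=e_\rho^b$ belong to $P$. Since $P+\M_\rho\subset P$, \eqref{directed} shows that $P$ meets every set which meets $T(e)$ and is stable under adding $\M_\rho$. Hence $T(e)\cap U=\emptyset$, and $e$ belongs to no other block. By Lemma~\ref{ann}, $e\in\cpx J_R\an\fa$.

Conversely, assume that $T(e)\cap U=\emptyset$. Take $m\in T(e)$ and an interior element $g$ of $\M_\rho$. The elements $m+ng$ ($n\ge1$) lie in $T(e)$ and have support $\car(e)$. Some block $P$ contains $m+ng$ for two values of $n$. Then $\tau(P)=\car(e)$, and a positive multiple of $g$ lies in $\bL_{\sigma(P)}$. Hence $\rho\le\sigma(P)$, and $e$ belongs to $P$.

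(2) If $p\in T(e)\cap P$ and $\rho\le\sigma$, the smallest face containing $p$ and $\M_\rho$ is $\M_{\tau(P)}$. For a monomial $e=e_\rho^b$ of $\cpx J_{\tau(P)}$, the set $T(e)$ meets $P$ if and only if $b\in\bL_\rho-P$.

(3) We work in $\M_{\tau(P)}$, and write $e=e_\rho^b$. If $e'=x^ae$, then $a+T(e')\subset T(e)$. If $e'$ appears in $\partial e$, then $T(e')\subset T(e)$, and we put $a:=0$. Take $p'\in T(e')\cap P'$. By \eqref{directed}, we have $p'+a+h\in P$ for some $h\in\M_\rho$. So $\sigma(P')\le\sigma(P)$ by $(*)$. If $a=0$ and the two types are equal, then $h\in\M_{\sigma(P')}$. Hence $p'+h\in P\cap P'$, and $P'=P$.
\end{proof}

\noindent{\it The proof of Theorem~\ref{main}.}
The existence is Lemma~\ref{exist}.

(1) Let $\cpx G_i$ be the span of the monomials which belong to blocks $P$ with $c(\sigma(P))\le i$. By Lemma~\ref{belong}, we get a filtration
$$0=\cpx G_{-1}\subset\cpx G_0\subset\dots\subset\cpx G_d=\cpx J_R\an\fa$$
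by subcomplexes of $R$-modules, and $\cpx G_i$ vanishes in degrees less than $-i$. By the same lemma, the maps $e_\rho^{u-s(P)}\mapsto e_\rho^u$ give an isomorphism
$$\cpx G_i/\cpx G_{i-1}\cong\bigoplus_{c(\sigma(P))=i}\cpx K_{\M_{\sigma(P)}}$$
of complexes of vector spaces. Since $G_{i-1}^{-i}=0$, Lemma~\ref{interior} shows that $\cpx G_i/\cpx G_{i-1}$ has cohomology only in degree $-i$, and that
$$I^{-i}=\{\,y\in G_i^{-i}\mid\partial y\in\cpx G_{i-1}\,\}=H^{-i}(\cpx G_i/\cpx G_{i-1}).$$
From this description, $I^{-i}$ is an $R$-submodule, and $\partial I^{-i}\subset I^{-i+1}$.

The brutal truncation $I^{\ge-i}$ is contained in $\cpx G_i$. The induced map
$$I^{\ge-i}/I^{\ge-i+1}\longrightarrow\cpx G_i/\cpx G_{i-1}$$
is a quasi-isomorphism. By induction on $i$, so is $I^{\ge-i}\hookrightarrow\cpx G_i$. Now take $i=d$ and apply Theorem~\ref{glue}.

(2) The space $I_\sigma=I^{-c(\sigma)}\cap E_\sigma$ is a submodule, and it is the direct sum of the $I_P$ with $\sigma(P)=\sigma$. Order these blocks lexicographically by the pairs
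$$\bigl(\,c(\tau(P)),\ \ell_{\sigma,\tau(P)}(s(P))\,\bigr),$$
breaking ties arbitrarily. Let $e=e_\sigma^{u-s}\in I_P$. If $a\in\M_\sigma$, then $x^ae=e_\sigma^{u+a-s}\in I_P$.

If $a\notin\M_\sigma$ and $x^ae\ne0$, then $a\in\M_{\tau(P)}$, and $x^ae$ is a monomial of some $I_{P'}$ with $\sigma(P')=\sigma$. Comparing carriers, we have $\tau(P')\le\tau(P)$. If equality holds, then $s(P')\in s-a+\bL_\sigma$, and $\ell_{\sigma,\tau(P)}(a)>0$. In either case $P'$ precedes $P$.

Hence the partial sums of the $I_P$ are submodules, and each successive quotient is $\kk[\bM_\sigma]$. This is a finitely generated Cohen-Macaulay $R$-module of dimension $c(\sigma)$ by Hochster's theorem (\cite[Theorem~6.3.5]{BH}).
\qed

\begin{exmp}
Assume that all $\kk[\M_\sigma]$ are seminormal. For a toric face ring in the sense of \cite{Y13}, this means that $R$ is seminormal (\cite[Proposition~3.5]{Ng}). By \cite[Theorem~4.3]{RR}, we have $\M_\sigma\cap\rint(C_\sigma)=\iM_\sigma$ for all $\sigma$. So the sets $\iM_\sigma$ form a block decomposition of $\sM$, and $I_\sigma=\kk[\bM_\sigma]$. For $u\in\bM_\sigma$ and $\rho<\sigma$, we have $u\in\bL_\rho-\M_\sigma$ if and only if $u\in\bM_\rho$. Hence $\cpx I=\upl\cpx I_R$, and we recover \cite[Theorem~5.2]{Y13}.
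\end{exmp}

\begin{exmp}
Let $\M$ be generated by $(4,0),(3,1),(1,3),(0,4)$. Then $\M=\bM\setminus\{(2,2)\}$ is not seminormal. It is decomposed into $\{0\}$, the block $(2,2)+\iM$, the three blocks
$$s+\{\,(4n,0)\mid n\ge1\,\},\qquad s=(0,0),\ (-1,1),\ (2,2),$$
and their three mirror images. So $I^{-2}\cong\kk[\bM]$ and $I^0=\kk$, while $I^{-1}$ is the sum of two modules, each filtered by three polynomial rings in one variable. In the multidegree $(-2,-2)$, the complex is $0\to\kk\to\kk^2\to0$. This exhibits the non-zero first local cohomology of $\kk[\M]$.
\end{exmp}

\begin{rem}
The complex $\cpx I$ depends on the decomposition, and in general there is no smallest choice. Let $\M=\NN^2\setminus\{(1,0),(0,1),(1,1)\}$. Every decomposition has exactly one block $s+\iM$ of the top type, and $s\in\NN^2\setminus\{0\}$. By the proof of Lemma~\ref{exist}, both $s=(1,0)$ and $s=(0,1)$ occur. No admissible $s$ gives a module $I^{-2}$ contained in both of theirs.
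\end{rem}

The blocks do not depend on $\kk$. For any commutative ring $A$, we can thus define $B:=A[\MM]/\fa_U$ and a complex $\cpx I_A$ of $B$-modules by the same formulas, with coefficients in $A$.

\begin{cor}\label{base}
Let $A$ be a noetherian ring, and $\cpx\Omega$ a bounded complex of injective modules which is a dualizing complex of $A$. Then $\cpx X:=\cpx\Omega\otimes_A\cpx I_A$ is a dualizing complex of $B$.
\end{cor}

\begin{proof}
The ring $B$ is a finitely generated $A$-algebra and is $A$-free. The terms of $\cpx I_A$ are $A$-free, and they are finitely generated over $B$ by the filtration in Theorem~\ref{main}~(2). So $\cpx X$ has bounded and finitely generated cohomology. As $B$ has finite Krull dimension, it suffices to show that $\RHom_{B_\q}(\kappa(\q),\cpx X_\q)$ has total cohomology of dimension one for each prime $\q$ of $B$ (\cite[V.3.4 and V.8.2]{Ha}).

We may assume that $A$ is local with residue field $\kappa$, and that $\q$ lies over its maximal ideal. The terms of $\cpx X$ are $A$-injective and $B$ is $A$-flat. Therefore
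$$\RHom_B(B\otimes_A\kappa,\cpx X)=\Hom_A(\kappa,\cpx X)=\Hom_A(\kappa,\cpx\Omega)\otimes_\kappa\cpx I_\kappa .$$
This is quasi-isomorphic to a shift of $\cpx I_\kappa$, which is dualizing for $B\otimes_A\kappa$ by Theorem~\ref{main}. The assertion follows by adjunction.
\end{proof}

\section{Local cohomologies and the Cohen-Macaulay property}
If $R$ is positively graded, the local cohomology modules $H_\m^i(R)$ decide whether $R$ is Cohen-Macaulay. We now ask whether this remains true without a grading.

\begin{prop}\label{simple}
Assume that the cross sections of all $C_\tau$ are simple polytopes. (This is automatic if $\dim R\le3$.) Let $\fa\ne R$ be a monomial ideal. Then every associated prime of the $R$-module $H^i(\cpx D_{R/\fa})$ is of the form $\p_\sigma$. In particular, $R/\fa$ is Cohen-Macaulay if and only if $(R/\fa)_\m$ is.
\end{prop}

\begin{proof}
By Theorem~\ref{glue}, we may work with $\cpx J_R\an\fa$. Let $\q$ be an associated prime of its $i$-th cohomology, and take a minimal cell $\sigma$ with $\p_\sigma\subset\q$. We show that $\q=\p_\sigma$. We may assume that $\sigma\ne\emptyset$.

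Let $g$ be an interior element of $\M_\sigma$. The minimal primes of $(x^g)$ in $\kk[\M_\sigma]$ come from proper faces, so $x^g\notin\q$. The element $x^g$ acts bijectively on $E_\rho$ if $\rho\ge\sigma$, and locally nilpotently otherwise. Hence the localization $\cpx X$ of $\cpx J_R\an\fa$ at $x^g$ is its quotient complex spanned by the monomials $e_\rho^b$ with $\rho\ge\sigma$. Translation of the exponents makes $\cpx X$ a complex of $\kk[\bL_\sigma]$-modules. This extends the action of the $x^a\in R$ with $a\in\M_\sigma$.

For $\tau\ge\sigma$, the image of $C_\tau$ modulo $\RR C_\sigma$ is a simplicial cone by our assumption. So, for a monomial $e_\rho^b$ of $\cpx X$ lying in $\cpx J_\tau$, there is a least cell $\upsilon\in[\sigma,\tau]$ with $b\in\RR C_\upsilon$. The pair $(\upsilon,b)$ does not depend on $\tau$, and we call it the degree of the monomial. The differential preserves degrees, and $\bL_\sigma$ acts freely on the set of degrees. Therefore $H^i(\cpx X)$ is a free $\kk[\bL_\sigma]$-module.

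If $\q\ne\p_\sigma$, then $\q$ contains a non-zero linear combination of the $x^a$ with $a\in\M_\sigma$. This element is a non-zero divisor on $H^i(\cpx X)$. Since $\q$ is associated to $H^i(\cpx X)$, we get a contradiction.

For the last assertion, note that $\p_\sigma\subset\m$ for all $\sigma$. So $H^i(\cpx D_{R/\fa})$ vanishes whenever its localization at $\m$ does.
\end{proof}

\begin{thm}\label{counter}
Over any field $\kk$, there are a toric face ring $R$ of dimension $4$, whose cell complex has the intersection property, and a maximal ideal $\n\ne\m$ such that
$$H^{-3}(\cpx D_R)\cong R/\n\qquad\text{and}\qquad H^{-i}(\cpx D_R)=0\ \text{ for } i\le2 .$$
Hence $R_\m$ is Cohen-Macaulay, and $\n$ is the only prime at which $R$ is not.
\end{thm}

\begin{proof}
Set
$$r_1:=u_2v_1-tu_1v_2,\qquad r_2:=u_3v_2-u_2v_3,\qquad r_3:=u_1v_3-u_3v_1,$$
and consider the four-dimensional normal semigroup rings
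\begin{align*}
A_0&:=\kk[t,v_1,v_2,v_3], & A_1&:=\kk[t,u_1,u_2,v_1,v_2]/(r_1),\\
A_2&:=\kk[t,u_2,u_3,v_2,v_3]/(r_2), & A_3&:=\kk[t,u_3,u_1,v_3,v_1]/(r_3).
\end{align*}
The cross sections of their cones are a tetrahedron, a triangular bipyramid and two square pyramids. Any two of these rings share exactly three variables. In both rings, these variables generate a facet isomorphic to $\NN^3$, since setting the other variables to zero kills both terms of the relation. Gluing along these facets, we get a monoidal complex. Its cells are determined by their sets of variables, and it has the intersection property. Let $\oR$ be its toric face ring.

If we attach $A_1,A_2,A_3$ to $A_0$ in this order, the gluing takes place along
$$\kk[t,v_1,v_2],\qquad\frac{\kk[t,u_2,v_2,v_3]}{(u_2v_3)},\qquad\frac{\kk[t,u_1,u_3,v_1,v_3]}{(u_1v_3,u_3v_1,u_1u_3)} .$$
These are Stanley-Reisner rings of cones over paths, so they are Cohen-Macaulay of dimension $3$. By the Mayer-Vietoris sequences, $\oR$ is Cohen-Macaulay of pure dimension $4$.

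Grade $\oR$ by $\deg v_i=1$ and $\deg t=\deg u_i=0$. Remove the elements of degree $1$ from each semigroup. What remains is an affine semigroup with the same cone and the same group. So we get a monoidal complex on the same cell complex, with the toric face ring
$$R:=\bigoplus_{n\ne1}\oR_n .$$
The $R$-module $N:=\oR/R\cong\oR_1$ is killed by $R_{\ge2}$. Hence it is a module over $R/R_{\ge2}=S/(u_1u_2u_3)$, where $S:=\kk[t,u_1,u_2,u_3]$.

As an $S$-module, $N$ is generated by $v_1,v_2,v_3$. A monomial of degree $1$ vanishes in $\oR$ exactly when it involves all three indices. So the relations are $r_1,r_2,r_3$ together with $u_2u_3v_1$, $u_1u_3v_2$ and $u_1u_2v_3$. Modulo $r_2$ and $r_3$, the last three are all equal to $w:=u_1u_3v_2$. We have
$$u_3r_1+u_1r_2+u_2r_3+(t-1)w=0 .$$
The determinant of $r_1,r_2,r_3$ with respect to $v_1,v_2,v_3$ is $(1-t)u_1u_2u_3\ne0$. Therefore the syzygy module of $r_1,r_2,r_3,w$ has rank one. It is generated by the above syzygy, whose entries have no common factor. We obtain the free resolution
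$$0\longrightarrow S\xrightarrow{\ (u_3,\,u_1,\,u_2,\,t-1)\ }S^4\longrightarrow S^3\longrightarrow N\longrightarrow0 .$$
Thus $\Ext_S^2(N,S)\cong S/(u_1,u_2,u_3,t-1)$, and $\Ext_S^j(N,S)=0$ for $j>2$.

Apply $\Hom_R(-,\cpx D_R)$ to $0\to R\to\oR\to N\to0$. Since $\Ext_R^{-i}(\oR,\cpx D_R)=0$ for $i\ne4$, we get
$$H^{-i}(\cpx D_R)\cong\Ext_R^{-i+1}(N,\cpx D_R)\cong\Ext_S^{5-i}(N,S)\qquad\text{for } i\le3 .$$
The theorem follows with $\n:=(u_1,u_2,u_3,t-1)+R_{\ge2}$.
\end{proof}

\begin{rem}
For this ring, $H_\m^i(R)=0$ for $i\ne4$. However we grade the \v Cech complex, its graded Matlis dual has only one non-zero cohomology module, while $\cpx D_R$ has two. So \cite[Theorem~3.1 and Corollary~3.12]{Y09} do not hold as stated.

The reason is that the maps $\bL_\sigma\to\varinjlim\bL_\sigma$ need not be injective, although their injectivity is used in \cite{Y09} and in \cite[\S6]{Y13}. In our example, the Laurent monomials $v_1/u_1$, $tv_2/u_2$, $tv_3/u_3$ and $tv_1/u_1$ are successively identified in $A_1$, $A_2$ and $A_3$. In the complex $\cpx J_R$, two monomials are identified only if they have the same subscript $\sigma$, and only through cells above $\sigma$. The main theorems of \cite{OY} and \cite{Y13} are not affected; both are special cases of Theorem~\ref{main}.
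\end{rem}

\end{document}
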